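\documentclass[leqno,10pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\bt}{\bullet}
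\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\Tot}{\op{Tot}}
\newcommand{\HC}{\op{HC}}
\newcommand{\HP}{\op{HP}}
\newcommand{\hgt}{\op{ht}}
\newcommand{\Diff}{\op{Diff}}
\newcommand{\tr}{\op{tr}}
\newcommand{\fin}{{\textup{fin}}}
\newcommand{\OG}{{\overline{\Gamma}}}
\newcommand{\brak}[1]{\langle #1\rangle}
\renewcommand{\frown}{\smallfrown}
\numberwithin{equation}{section}

\begin{document}
\title{Cyclic Homology and Group Actions beyond the Clean Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{cyclic homology, group homology, equivariant cohomology, Burghelea conjecture}
\subjclass[2020]{19D55, 20J06, 55N91, 57R32}

\begin{abstract}
We study the infinite order components of the cyclic homology of crossed-product algebras, with no assumption on fixed-point sets. Let a discrete group act on a variety in characteristic zero, or analytically on a compact connected real-analytic manifold. We prove that the elements acting with infinite order do not contribute to periodic cyclic homology. For faithful actions on smooth affine varieties and analytic manifolds, this computes the periodic cyclic homology of the whole crossed product. For varieties of dimension $n$ we obtain the optimal bound $S^n=0$ for the periodicity operator, and the generalized Burghelea conjecture for their automorphism groups. We also show that the vanishing theorem is false for $C^\infty$ actions, on every compact manifold of dimension at least $4$.
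\end{abstract}

\maketitle

\section*{Introduction}
The cyclic homology of a crossed product $\cA_\Gamma=\cA\rtimes\Gamma$ splits into components indexed by the conjugacy classes $[\phi]$ of the discrete group $\Gamma$. For group rings they were determined by Burghelea~\cite{Bu}. For general coefficients there are spectral sequences due to Feigin-Tsygan~\cite{FT} and Getzler-Jones~\cite{GJ}. On manifolds, the finite order components are governed by the equivariant homology of fixed-point sets (Baum-Connes~\cite{BC}, Connes~\cite{Co}, Brylinski-Nistor~\cite{BN}). Finite groups acting on varieties were treated by Brodzki-Dave-Nistor~\cite{BDN}. When $\phi$ has infinite order, Nistor~\cite{Ni} identified the periodicity operator $S$ with the action of the Euler class $e_\phi$ of the central extension
\[
1\longrightarrow\brak\phi\longrightarrow\Gamma_\phi\longrightarrow\OG_\phi\longrightarrow1,
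\]
where $\Gamma_\phi$ is the centralizer of $\phi$. These components were studied further by Crainic~\cite{Cr}, and computed through explicit quasi-isomorphisms by Ponge~\cite{Po}.

The computation in~\cite{Po} has two limitations. First, the action of an infinite order element has to be \emph{good} or, on manifolds and varieties, \emph{clean}. Cleanness already fails for a nontrivial unipotent linear map. Second, periodic cyclic homology is obtained one conjugacy class at a time, and in general the sum of these components is only a subspace of $\HP_\bt(\cA_\Gamma)$.

In this paper we remove both limitations for algebraic and analytic actions. Let $\Gamma$ act faithfully on a smooth affine complex variety $Y$, with $\cA=\cO(Y)$, or faithfully and analytically on a compact connected real-analytic manifold $Y$, with $\cA=C^\infty(Y)$. Our main result (Theorems~\ref{thm:var-HP} and~\ref{thm:an-HP}) is that $\HP_\bt(\cA_\Gamma)_{[\phi]}=0$ for every $\phi$ of infinite order, and that
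\begin{equation}\label{eq:main}
\HP_i(\cA_\Gamma)\simeq\prod_{m\in i+2\Z}\ \bigoplus_{[\phi]\ \text{of finite order}}\bH_m\bigl(\Gamma_\phi,\Omega(Y^\phi)\bigr),\qquad i=0,1.
\end{equation}
Here $\bH_\bt$ is group hyperhomology, with the $q$-forms placed in degree $-q$. Nothing is assumed about $\Gamma$ or about the fixed points. For actions that are not faithful, the periodic cyclic homology is carried by the elements that \emph{act} with finite order. Those act cleanly, so~\cite{Po} applies to them.

The first step is algebraic. We give a twisted version of the complex of~\cite{Po} which computes the infinite order components for all actions, good or not (Theorem~\ref{thm:general}). The main result then comes from the nilpotence of $e_\phi$, with a bound depending only on the dimension.

For a variety of dimension $n$, possibly singular, we prove that $e_\phi^n=0$ in $H^{2n}(\OG_\phi,\Q)$, and this exponent is optimal (Theorem~\ref{thm:var-euler} and Remark~\ref{rmk:sharp}). Consequently, every group of automorphisms of a variety in characteristic zero satisfies the generalized Burghelea conjecture, that is, the infinite order components of the periodic cyclic homology of its group ring vanish. We refer to Eckmann~\cite{Ec}, Ji~\cite{Ji} and Engel-Marcinkowski~\cite{EM} for earlier classes of such groups, and to~\cite{Bu,EM} for groups where the conjecture fails. Our proof combines Bott's vanishing argument~\cite{Bo} with the $p$-adic method of Bass-Lubotzky~\cite{BL} and Bell~\cite{Be}, in the form used by Cantat-Xie~\cite{CX} and Abboud~\cite{Ab}.

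For an analytic manifold $M$ of dimension $n$, we prove that the $2n^4$-th power of $e_\phi$ vanishes in the equivariant cohomology of $M^\phi$ (Theorem~\ref{thm:an-euler}). We do not claim that this exponent is optimal. The proof also covers $C^\infty$ actions in which $\phi$ preserves an affine connection.

One would like to have the vanishing theorem for all faithful $C^\infty$ actions on compact connected manifolds. This is false in every dimension $n\geq4$ (Theorem~\ref{thm:smooth}). The counterexample is built from families of knots, using Weiss' convergence theorem~\cite{We} and the Mather-Thurston theorem~\cite{Th,Ma}. We leave the question open in lower dimensions. For general $C^\infty$ actions, Theorem~\ref{thm:general} is the only description of the infinite order components that we obtain.

The plan is as follows. Section~\ref{sec:background} collects what we need from~\cite{Po}. Section~\ref{sec:general} deals with general infinite order actions. Section~\ref{sec:euler} gives criteria for the nilpotence of the Euler class. They are applied to varieties in Section~\ref{sec:varieties} and to analytic manifolds in Section~\ref{sec:analytic}. The $C^\infty$ counterexample is in Section~\ref{sec:smooth}.

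\section{Background on the Cyclic Homology of Crossed Products}\label{sec:background}
Let $\Gamma$ act on a unital algebra $\cA$ over a commutative ring $k\supset\Q$. When $\cA=C^\infty(M)$, with $M$ compact, we use completed projective tensor products as in~\cite[\S8]{Po}, without changing notation. The cyclic module of $\cA_\Gamma$ is a direct sum,
\[
C(\cA_\Gamma)=\bigoplus_{[\phi]}C(\cA_\Gamma)_{[\phi]}.
\]
We write $C^\natural$ for the cyclic complex of a mixed complex $C$. There is an exact sequence
\begin{equation}\label{eq:milnor}
0\longrightarrow{\varprojlim_S}^1\HC_{i+1+2q}(C)\longrightarrow\HP_i(C)\longrightarrow\varprojlim_S\HC_{i+2q}(C)\longrightarrow0 .
\end{equation}
In particular, $\HP_\bt(C)=0$ if for each $m$ some power $S^j:\HC_{m+2j}(C)\to\HC_m(C)$ is zero.

A \emph{$\phi$-parachain complex} is a nonnegatively graded $k\Gamma_\phi$-module $\sC$ with equivariant operators $b$ and $B$, of degrees $-1$ and $1$, such that
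\[
b^2=B^2=0,\qquad bB+Bb=1-T,\qquad T:=\phi^{-1}.
\]
The main example is the twisted Hochschild complex $C^\phi(\cA)$. To any $\sC$ is attached a mixed complex $\Tot(C^\phi(\Gamma_\phi,\sC))$, and this construction preserves quasi-isomorphisms~\cite[\S3]{Po}. As a graded module, its cyclic complex is $C^\phi(\Gamma_\phi)^\natural\otimes_{\Gamma_\phi}\sC$. The first factor is free over $k\Gamma_\phi$, and $S$ acts on that factor. The differential involves $\sC$ only through $b$, $B$ and the group action.

\begin{proposition}[{\cite[\S\S4, 7, 8, 10, 11]{Po}}]\label{prop:Po}
Let $\phi\in\Gamma$.
\begin{enumerate}
\item The complexes $C(\cA_\Gamma)^\natural_{[\phi]}$ and $\Tot(C^\phi(\Gamma_\phi,C^\phi(\cA)))^\natural$ are connected by explicit quasi-isomorphisms commuting with $S$.
\item Suppose that $\phi$ has infinite order, and let $\sM$ be a $k\OG_\phi$-module placed in degree $0$. There is a natural quasi-isomorphism from $\Tot(C^\phi(\Gamma_\phi,\sM))^\natural$ to the complex of group chains $C_\bt(\OG_\phi,\sM)$. In homology, $S$ becomes the cap product with $e_\phi$.
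\item Suppose that $\phi$ has finite order and $\cA$ is the algebra of functions on a compact manifold or a smooth affine complex variety $Y$. Then $C(\cA_\Gamma)^\natural_{[\phi]}$ is connected, by explicit quasi-isomorphisms commuting with $S$, to the cyclic complex of the mixed complex
\[
\Bigl(\bigoplus_{p+q=\bt}C_p(\Gamma_\phi,\Omega^q(Y^\phi)),\ \partial,\ (-1)^pd\Bigr).
\]
\end{enumerate}
\end{proposition}

Part (2) goes back to Burghelea~\cite{Bu}. In the setting of part (3), let $\bH_m(\Gamma_\phi,\Omega(Y^\phi))$ be the homology of the complex which is $\bigoplus_{p-q=m}C_p(\Gamma_\phi,\Omega^q(Y^\phi))$ in degree $m\in\Z$, with differential $\partial+(-1)^pd$.

\begin{corollary}\label{cor:elliptic}
In the setting of Proposition~\ref{prop:Po}(3), the periodic cyclic homology of the sum of all the finite order components is the right-hand side of~\eqref{eq:main}.
\end{corollary}
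\begin{proof}
A direct sum of quasi-isomorphisms commuting with $S$ is again one. By~\eqref{eq:milnor} it induces an isomorphism on $\HP_\bt$. The periodic complex of the sum of the mixed complexes above is a product, over $p+q$, of direct sums over $[\phi]$. Since $0\leq q\leq\dim Y$, it is also the product over $m=p-q$ of these direct sums. The differential lowers $m$ by one, and homology commutes with products and with sums.
\end{proof}

When $\Gamma$ acts on a space, we denote by $C(\cA_\Gamma)_\fin$ the sum of the components $C(\cA_\Gamma)_{[\phi]}$ such that $\phi$ acts on that space with finite order.

\section{The Cyclic Module $C(\cA_\Gamma)_{[\phi]}$ (General Infinite Order Case)}\label{sec:general}
Let $\phi$ have infinite order. To construct our complex we may assume that $\phi$ is central, and we set $\OG=\Gamma/\brak\phi$. Choose a set-theoretic section $\sigma:\OG\to\Gamma$. The kernel of $\Q\Gamma\to\Q\OG$ is generated by the central non-zero-divisor $1-T$. Hence there are unique $\kappa(g,h)\in\Q\Gamma$ such that
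\[
(1-T)\kappa(g,h)=\sigma(gh)-\sigma(g)\sigma(h),\qquad g,h\in\OG.
\]
Multiplying by $1-T$, one checks that
\begin{equation}\label{eq:kappa}
\sigma(f)\kappa(g,h)-\kappa(fg,h)+\kappa(f,gh)-\kappa(f,g)\sigma(h)=0 .
\end{equation}

For a $\phi$-parachain complex $\sC$, put $C^\kappa_m(\OG,\sC)=\bigoplus_{p+q=m}\Q[\OG^{\,p}]\otimes\sC_q$. On $x=[g_1|\cdots|g_p]\otimes\xi$ define
\begin{align*}
\partial x&=[g_2|\cdots|g_p]\otimes\xi+\sum_{0<i<p}(-1)^i[\cdots|g_ig_{i+1}|\cdots]\otimes\xi+(-1)^p[g_1|\cdots|g_{p-1}]\otimes\sigma(g_p)\xi,\\
Kx&=[g_1|\cdots|g_{p-2}]\otimes\kappa(g_{p-1},g_p)B\xi,\\
d^\dagger x&=\partial x+(-1)^p(b-K)x .
\end{align*}
Both $\partial^2x$ and $(bK+Kb)x$ are equal to $[g_1|\cdots|g_{p-2}]\otimes(1-T)\kappa(g_{p-1},g_p)\xi$. Moreover $\partial b=b\partial$, $K^2=0$, and $\partial K=K\partial$ by~\eqref{eq:kappa}. Therefore $(d^\dagger)^2=0$. If $u_\phi$ is a $2$-cocycle representing $e_\phi$, then
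\[
u_\phi\frown x=u_\phi(g_1,g_2)\,[g_3|\cdots|g_p]\otimes\xi
\]
defines a chain map of degree $-2$.

\begin{theorem}\label{thm:general}
Let $\phi\in\Gamma$ have infinite order, and let $C^\phi(\cA)\to\sC$ be any quasi-isomorphism of $\phi$-parachain complexes. Then $C(\cA_\Gamma)^\natural_{[\phi]}$ is quasi-isomorphic to $C^\kappa(\OG_\phi,\sC)$. In homology, $S$ corresponds to $u_\phi\frown-$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:Po}(1), we may assume that $\phi$ is central and compare $\Tot(C^\phi(\Gamma,\sC))^\natural$ with $C^\kappa(\OG,\sC)$. Let $\Lambda=\Q\Gamma\oplus\Q\Gamma\cdot B$ be the differential graded algebra in which $B$ has degree $1$, commutes with $\Gamma$, and satisfies $B^2=0$ and $dB=1-T$. A $\phi$-parachain complex is a left dg $\Lambda$-module, and $\Lambda\to\Q\OG$ is a quasi-isomorphism. Our two complexes are $P_1\otimes_\Lambda\sC$ and $P_2\otimes_\Lambda\sC$, where
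\[
P_1=\Tot(C^\phi(\Gamma,\Lambda))^\natural,\qquad P_2=C^\kappa(\OG,\Lambda).
\]
These right dg $\Lambda$-modules are bounded below and free as graded modules. Replacing $\Lambda$ by $\Q\OG$ does not change their homology (for $P_2$, filter by $p$). By Proposition~\ref{prop:Po}(2), both are therefore resolutions of the trivial module $\Q$. Hence they are homotopy equivalent over $\Lambda$, which gives the first assertion.

Homotopy classes of $\Lambda$-linear endomorphisms of degree $-l$ of such a resolution are classified by
\begin{equation}\label{eq:ext}
H^l\bigl(\op{Hom}_\Lambda(P_2,\Q)\bigr)=H^l(\OG,\Q)=\op{Hom}(H_l(\OG,\Q),\Q).
\end{equation}
The endomorphism $u_\phi\frown-$ has class $e_\phi$. So does $S$, by Proposition~\ref{prop:Po}(2) with $\sM=\Q$. Thus they correspond up to homotopy.
\end{proof}

\begin{remark}
The complex $C^\kappa$ is a twisted tensor product in the sense of Brown~\cite{Br}. When $\phi$ acts trivially on $\sC$, the operator $K$ is $B$ times a cap product with a cocycle for the Euler class. Up to conventions we then get the complex by which~\cite[\S7]{Po} treats good actions. The identification of $S$ with the action of $e_\phi$, and hence part (1) of the next corollary, is Nistor's theorem~\cite{Ni}.
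\end{remark}

\begin{corollary}\label{cor:criterion}
Let $\phi\in\Gamma$ have infinite order.
\begin{enumerate}
\item If $e_\phi^a=0$ in $H^{2a}(\OG_\phi,\Q)$, then $S^a=0$ on $\HC_\bt(\cA_\Gamma)_{[\phi]}$.
\item Let $R$ be a commutative $\Q$-algebra with an action of $\OG_\phi$ such that every $H_q(C^\phi(\cA),b)$ is an equivariant $R$-module. If $e_\phi^a=0$ in $H^{2a}(\OG_\phi,R)$, then, for all $m\geq0$, the map $S^{a(m+1)}:\HC_{m+2a(m+1)}(\cA_\Gamma)_{[\phi]}\to\HC_m(\cA_\Gamma)_{[\phi]}$ is zero.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (1) holds because $(u_\phi\frown-)^a$ has class $e_\phi^a$ in~\eqref{eq:ext}. For (2), filter $C^\kappa$ by $p$. The spectral sequence has $E^2_{p,q}=H_p(\OG_\phi,H_q(C^\phi(\cA)))$. The operator $(u_\phi\frown-)^a$ lowers the filtration by $2a$ and induces zero on $E^2$. On homology it thus lowers the filtration by at least $2a+1$. After $m+1$ applications, a class of degree $m+2a(m+1)$ has negative filtration.
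\end{proof}

\section{Nilpotence of the Euler Class}\label{sec:euler}
In this section $\phi$ is a central element of $\Gamma$ of infinite order, and $e=e_\phi\in H^2(\OG,\Z)$. For a $\OG$-space $Y$ and an equivariant sheaf $\sF$, we write $H^\bt_\OG(Y,\sF)$ for equivariant sheaf cohomology. If $Y$ is paracompact and $\sF$ is fine, this is $H^\bt(\OG,\sF(Y))$.

\begin{definition}
The \emph{height} $\hgt(Y)$ is the least $a\geq0$ such that $e^a=0$ in $H^{2a}_\OG(Y,\Q)$. It is infinite if there is no such $a$.
\end{definition}

Any field containing $\Q$ gives the same height. By taking tensor products, we see that for $a\geq\hgt(Y)$ the morphism $e^a:\sF\to\sF[2a]$ is zero in the derived category, for every complex $\sF$ of equivariant sheaves of $\Q$-vector spaces.

\begin{lemma}\label{lem:height}
Let $Y$ be a $\OG$-space.
\begin{enumerate}
\item If $Z\subset Y$ is closed and invariant, then $\hgt(Y)\leq\hgt(Z)+\hgt(Y\setminus Z)$.
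\item The height does not change if $(\Gamma,\phi)$ is replaced by $(\Gamma',\phi^m)$, where $m\geq1$ and $\Gamma'$ is a finite index subgroup containing $\phi^m$.
\item If $Y'\to Y$ is an equivariant finite covering, or an equivariant bundle with fibers $\R^r$, then $\hgt(Y')=\hgt(Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), use the exact sequence $0\to j_!\Q_{Y\setminus Z}\to\Q_Y\to i_*\Q_Z\to0$. The morphism $e^{\hgt(Z)}$ on $\Q_Y$ factors through a shift of $j_!\Q_{Y\setminus Z}$, which is killed by $e^{\hgt(Y\setminus Z)}$. For (2), the map $\Gamma'/\brak{\phi^m}\to\OG$ has finite kernel and its image has finite index. It is therefore injective on rational equivariant cohomology, and it pulls $e_\phi$ back to $me_{\phi^m}$. In (3) the pullback on cohomology is injective, by the transfer or by homotopy invariance.
\end{proof}

\begin{lemma}\label{lem:torsor}
Let $\sW$ be a $\OG$-equivariant sheaf of Abelian groups on $Y$. Suppose there is a $\Gamma$-equivariant $\sW$-torsor on which $\phi$ acts as translation by a section $w$. Then $w$ is invariant, and the image $w\cdot e$ of $e$ under the map $\Z\to\sW$, $1\mapsto w$, is zero in $H^2_\OG(Y,\sW)$.
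\end{lemma}
\begin{proof}
The Hochschild-Serre spectral sequence of $\brak\phi\subset\Gamma$ has two rows. It gives an exact sequence
\[
H^1_\Gamma(Y,\sW)\longrightarrow H^0_\OG(Y,\sW)\xrightarrow{\ d_2\ }H^2_\OG(Y,\sW).
\]
The class of the torsor is sent to $\pm w$, and $d_2w=\pm w\cdot e$ by naturality in $\sW$.
\end{proof}

The next lemma is Bott's vanishing argument~\cite{Bo}.

\begin{lemma}\label{lem:bott}
Let $\Omega^0\to\cdots\to\Omega^d$ be an equivariant sheaf of differential graded $\Q$-algebras which resolves a sheaf $\sF$. If $x\in H^\bt_\OG(Y,\sF)$ maps to zero in $H^\bt_\OG(Y,\Omega^0)$, then $x^{d+1}=0$.
\end{lemma}
\begin{proof}
The class $x$ lifts to the hypercohomology of the ideal $\Omega^{\geq1}$. Thus $x^{d+1}$ lifts to that of $\Omega^{\geq d+1}=0$.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $\Sigma$ be a $\OG$-manifold of dimension $d$, and $W$ an equivariant real vector bundle of rank $r$, with sheaf of smooth sections $\sW$. If $w\cdot e=0$ in $H^2_\OG(\Sigma,\sW)$ for some nowhere vanishing invariant section $w$, then $\hgt(\Sigma)\leq d+r$.
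\end{lemma}
\begin{proof}
The affine bundle $Q=\{\ell\in W^*;\ \ell(w)=1\}$ is a $\OG$-manifold of dimension $d+r-1$. On $Q$, the tautological functional is an equivariant map from the pullback of $\sW$ to the sheaf $C^\infty_Q$, and it sends $w$ to $1$. Hence $e=0$ in $H^2_\OG(Q,C^\infty_Q)$. Apply Lemma~\ref{lem:bott} to the de Rham complex of $Q$, and then Lemma~\ref{lem:height}(3).
\end{proof}

\section{Group Actions on Varieties}\label{sec:varieties}
A \emph{variety} is here a reduced separated scheme of finite type over a field of characteristic zero. We use two results from $p$-adic analysis. By Cassels~\cite{Ca}, a finitely generated domain of characteristic zero embeds in $\Z_p$ for infinitely many $p$. By Bell~\cite{Be} and Poonen~\cite{Pn}, if $p\geq3$ and $f\in\Z_p\brak{y_1,\ldots,y_n}^n$ satisfies $f(y)\equiv y$ mod $p$, then there is $\Phi\in\Z_p\brak{t,y}^n$ with $\Phi(t,y)=f^t(y)$ for all integers $t\geq0$. Here $\Z_p\brak{\,\cdot\,}$ denotes power series whose coefficients tend to zero.

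\begin{theorem}\label{thm:var-euler}
Let $\Gamma$ act on a variety $X$ of dimension $n$, and let $\phi\in\Gamma$ act with infinite order. Then $e_\phi^n=0$ in $H^{2n}(\OG_\phi,\Q)$.
\end{theorem}
\begin{proof}
We may assume that $\phi$ is central and that the ground field is algebraically closed. A rational cohomology class is zero if it vanishes on all cycles, and each cycle involves finitely many group elements. So we may also assume that $\Gamma$ is finitely generated. By Lemma~\ref{lem:height}(2), we are free to pass to finite index subgroups of $\Gamma$ and to powers of $\phi$. In particular, after restricting to a component on which a power of $\phi$ has infinite order, we may assume that $X$ is irreducible.

\emph{Step 1: a $p$-adic polydisc.} Choose a smooth closed point of $X$. Over some finitely generated subring $R$ of the ground field there is a flat separated model $\cX$ of $X$ such that the generators of $\Gamma$ extend to automorphisms of $\cX$, and the point extends to a section along which $\cX$ is smooth. The relations of $\Gamma$ hold on $\cX$ by flatness and separatedness. Embed $R$ in $\Z_p$ with $p\geq3$.

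The set $\cX(\mathbb F_p)$ is finite, so we may assume that $\Gamma$ fixes the reduction of the section. It then acts on the completed local ring $\Z_p[[x_1,\ldots,x_n]]$ of $\cX_{\Z_p}$ at that point. This ring contains the local ring, whose fraction field is the function field of $\cX_{\Q_p}$. Hence $\phi$ acts on it with infinite order.

In the coordinates $y=x/p$, the elements of $\Gamma$ belong to $\Z_p\brak y^n$ and reduce modulo $p$ to affine automorphisms of $\mathbb F_p^n$. We may therefore assume that they are all congruent to $y$ modulo $p$. They act on $\Z_p^n$ by $1$-Lipschitz maps with $1$-Lipschitz inverses, that is, by isometries. In particular they preserve Haar measure, and each compact open subset has a finite orbit.

\emph{Step 2: a flow box.} By the Bell-Poonen theorem and the density of $\mathbb N$ in $\Z_p$, the powers of $\phi$ extend to an analytic flow $\phi^t$, $t\in\Z_p$, which commutes with $\Gamma$. Its vector field $V$ is not identically zero, since $\phi\neq1$. Say $V_1(y_0)\neq0$. For large $r$, the inverse function theorem shows that $(\tau,z)\mapsto\phi^\tau(y_0+(0,z))$ is an analytic isomorphism from $p^r\Z_p\times Z$, where $Z=(p^r\Z_p)^{n-1}$, onto a compact open set $U$.

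Replace $\Gamma$ by the stabilizer of $U$, and $\phi$ by $\phi^{p^r}$. Each $g\in\Gamma$ commutes with all translations in $\tau$. Therefore
\[
g(\tau,z)=(\tau+\beta_g(z),\bar g(z)),\qquad \phi(\tau,z)=(\tau+p^r,z),
\]
with $\beta_g$ and $\bar g$ locally analytic. Thus $\OG$ acts on $Z$. It preserves the $\Q$-valued probability measure obtained by pushing forward the normalized Haar measure of $U$.

\emph{Step 3: Bott vanishing.} Let $\Omega^\bt$ be the complex of locally analytic $\Q_p$-valued forms on $Z$. The functions $\tau+f(z)$, $f\in\Omega^0$, form a $\Gamma$-equivariant $\Omega^0$-torsor, on which $\phi$ acts as translation by a nonzero constant. By Lemma~\ref{lem:torsor}, $e=0$ in $H^2(\OG,\Omega^0)$.

The Poincar\'e lemma holds locally on $Z$, and any open cover of $Z$ is refined by a finite partition into balls. Hence $\Omega^0\to\cdots\to\Omega^{n-1}$ resolves the algebra $F$ of locally constant functions. Lemma~\ref{lem:bott} gives $e^n=0$ in $H^{2n}(\OG,F)$. Finally, integration against the invariant measure is an equivariant retraction of $F$ onto $\Q_p$.
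\end{proof}

\begin{theorem}\label{thm:var-HP}
Let $\Gamma$ act on a variety $X$ of dimension $n$, and let $\cA$ be any unital $k$-algebra with an action of $\Gamma$.
\begin{enumerate}
\item If $\phi$ acts on $X$ with infinite order, then $S^n=0$ on $\HC_\bt(\cA_\Gamma)_{[\phi]}$, and $\HP_\bt(\cA_\Gamma)_{[\phi]}=0$.
\item The projection $C(\cA_\Gamma)\to C(\cA_\Gamma)_\fin$ induces an isomorphism on periodic cyclic homology.
\item If $X$ is a smooth affine complex variety, the action on $X$ is faithful, and $\cA=\cO(X)$, then~\eqref{eq:main} holds with $Y=X$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) follows from Theorem~\ref{thm:var-euler}, Corollary~\ref{cor:criterion}(1) and~\eqref{eq:milnor}. The exponent $n$ does not depend on $\phi$, so $S^n=0$ on the cyclic homology of the sum of all these components. This gives (2). Part (3) then follows from Corollary~\ref{cor:elliptic}.
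\end{proof}

Taking $\cA=k$ we obtain the following statement.

\begin{corollary}
Every group of automorphisms of a variety in characteristic zero satisfies the generalized Burghelea conjecture.
\end{corollary}

\begin{remark}\label{rmk:sharp}
The exponent $n$ is optimal, even for $\cA=\cO(X)$ and clean actions. On $X=(\C^*)^{n-1}\times\C$, with coordinates $(x,z)$, let $\Gamma$ be generated by
\[
a_i:x_i\mapsto2x_i,\qquad b_i:z\mapsto x_iz,\qquad\phi:z\mapsto2z .
\]
This is a Heisenberg group with $\OG=\Z^{2n-2}$ and $e_\phi=\pm\sum a_i^*\wedge b_i^*$. Hence $e_\phi^{n-1}\neq0$. Taking the constant term of $f(x,0)$ gives a map of $\phi$-parachain complexes $C^\phi(\cA)\to\C$ whose restriction to $C^\phi(\C)$ is a quasi-isomorphism. So $H_\bt(\OG,\C)$ is a direct summand of $\HC_\bt(\cA_\Gamma)_{[\phi]}$, compatibly with $S$, and $S^{n-1}\neq0$.
\end{remark}

\section{Group Actions on Analytic Manifolds}\label{sec:analytic}
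Let $\Gamma$ act smoothly on a compact connected manifold $M$ of dimension $n$, and set $\cA=C^\infty(M)$. Until Theorem~\ref{thm:an-euler}, $\phi$ is a central element of infinite order, so that $\OG$ acts on $M^\phi$.

\subsection{The height of a stratum}
Let $\Sigma\subset M^\phi$ be an invariant, locally closed submanifold of dimension $d<n$. Set $E=TM_{|\Sigma}$. Let $L$ be the automorphism of $E$ given by the differential of $\phi$, and put $\chi=(\tr L,\ldots,\tr L^n):\Sigma\to\R^n$.

\begin{proposition}\label{prop:strata}
We have $\hgt(\Sigma)\leq2n^3$ in each of the following cases.
\begin{enumerate}
\item[(a)] The differential $d\chi$ vanishes nowhere.
\item[(b)] The map $\chi$ is constant, and $L$ has an eigenvalue which is not a root of unity.
\item[(c)] The automorphism $L$ is unipotent, $L\neq1$, and $L-1$ and $(L-1)^2$ have constant rank.
\item[(d)] For some $l\geq2$, at every point of $\Sigma$ the map $\phi$ agrees with the identity to order $l-1$ but not to order $l$.
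\end{enumerate}
\end{proposition}
\begin{proof}
(a) The connections on $E$ form an equivariant torsor under $\Omega^1(\Sigma,\op{End}E)$. Push it forward along the equivariant map $\omega\mapsto(\tr(L^j\omega))_{1\leq j\leq n}$. We have $\phi\cdot\nabla-\nabla=-(\nabla L)L^{-1}$. So $\phi$ acts on the new torsor as translation by $w=(-\frac1jd\tr L^j)_j$, which is a nowhere vanishing section of $(T^*\Sigma)^n$. Lemmas~\ref{lem:torsor} and~\ref{lem:linear} give $\hgt(\Sigma)\leq d+nd$.

(b) The generalized eigenspaces for that eigenvalue form an equivariant subbundle of $E\otimes\C$. On its determinant, $\phi$ acts by a constant $\exp(2\pi i\theta)$ with $\theta\in\C\setminus\Q$. Let $\sF$ be the sheaf of smooth complex functions on $\Sigma$. The nonvanishing sections of the determinant form an $\sF^*$-torsor. By Lemma~\ref{lem:torsor}, the exponential map sends $\theta e\in H^2_\OG(\Sigma,\sF)$ to zero in $H^2_\OG(\Sigma,\sF^*)$. Hence $\theta e$ is the image of some $c\in H^2_\OG(\Sigma,\Z)$. Lemma~\ref{lem:bott} gives
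\[
(c-\theta e)^{d+1}=0\quad\text{in }H^\bt_\OG(\Sigma,\C).
\]
Some field automorphism of $\C$ sends $\theta$ to $\theta'\neq\theta$. It acts on this cohomology ring and fixes $c$ and $e$. Thus $(c-\theta'e)^{d+1}=0$ as well. Taking the difference of the two classes, we get $e^{2d+1}=0$.

(c) Set $E'=\ker(L-1)$ and $E''=\ker(L-1)^2$. Then $W=\op{Hom}(E''/E',E')$ is a $\OG$-equivariant bundle, and $L-1$ induces a nowhere vanishing section $w$ of $W$. The splittings of $E''\to E''/E'$ form a torsor on which $\phi$ acts as translation by $w$. Lemmas~\ref{lem:torsor} and~\ref{lem:linear} give $\hgt(\Sigma)\leq d+n^2$.

(d) We follow the proof of Theorem~\ref{thm:var-euler}, with a formal variable $t$ in place of $p$.

\emph{Step 1: formal coordinates.} Since $L=1$, the group $\OG$ acts on the frame bundle $P$ of $E$. Fix a Riemannian metric on $M$. Through the exponential map, each frame determines local coordinates $x=(x_1,\ldots,x_n)$ on $M$. This identifies $C^\infty(P)[[x]]$ with the algebra of smooth families, indexed by $P$, of infinite jets of functions on $M$ at the base point. The group $\Gamma$ acts continuously on this algebra, extending its action on $C^\infty(P)$. We have $g(x_i)\equiv x_i$ modulo $(x)^2$, because $g$ transports the frames. The action of $\phi$ is $C^\infty(P)$-linear, and
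\[
\phi(x_i)\equiv x_i+\nu_i(x)\mod(x)^{l+1},
\]
where $\nu_i$ is a homogeneous polynomial of degree $l$. Comparing $g\phi(x_i)$ with $\phi g(x_i)$ shows that the coefficients of $\nu_i$ are $\OG$-invariant functions on $P$.

Put $\xi=(1,0,\ldots,0)$ and $w_j=\nu_j(\xi)\in C^\infty(P)$. The open sets $P_j=\{w_j\neq0\}$ are invariant. At each frame, $\nu=(\nu_1,\ldots,\nu_n)$ is a nonzero homogeneous map, so it does not vanish identically on the unit sphere. Therefore every $O(n)$-orbit in $P$ meets some $P_j$.

\emph{Step 2: a formal polydisc.} Fix $j$. Set $F=C^\infty(P_j)$ and $\cR=F[[t,y_1,\ldots,y_n]]$, with the $(t,y)$-adic topology. Map $F[[x]]$ to $\cR$ by $x=t(\xi+y)$. The action of $\Gamma$ extends to a continuous action on $\cR$, given by
\[
g(t)=t,\qquad g(y_i)=y_i+t^{-1}\bigl(g(x_i)-x_i\bigr)\in y_i+t\cR .
\]
The group law holds because $t$ is not a zero-divisor. We have $\phi(y_i)\equiv y_i+t^{l-1}\nu_i(\xi+y)$ modulo $t^l$. Hence the series $\log\phi$ converges $t$-adically, and $\log\phi=t^{l-1}D$, where $D$ is a continuous $F[[t]]$-derivation commuting with $\Gamma$. Moreover $D(y_j)\equiv\nu_j(\xi+y)$ modulo $t$, so $D(y_j)$ is a unit.

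It follows that the map
\[
\cR\longrightarrow(\cR/y_j\cR)[[\tau]],\qquad f\longmapsto\sum_{m\geq0}\frac{\tau^m}{m!}\,(D^mf\bmod y_j),
\]
is an isomorphism, since it is invertible on linear terms. It transforms $D$ into $\partial/\partial\tau$. Thus $\cR_0:=\ker D\simeq F[[t,z_1,\ldots,z_{n-1}]]$ is a $\Gamma$-stable subalgebra on which $\phi$ acts trivially.

\emph{Step 3: Bott vanishing.} The set $\{f;\ Df=1\}=\tau+\cR_0$ is a $\Gamma$-equivariant $\cR_0$-torsor, and $\phi(\tau)=\tau+t^{l-1}$. By Lemma~\ref{lem:torsor}, $t^{l-1}e=0$ in $H^2(\OG,\cR_0)$. The continuous de Rham complex of $\cR_0$ over $F[[t]]$ is equivariant and lies in degrees $0,\ldots,n-1$. It resolves $F[[t]]$ by the formal Poincar\'e lemma. Lemma~\ref{lem:bott} gives $t^{n(l-1)}e^n=0$ in $H^{2n}(\OG,F[[t]])$. Extracting the coefficient of $t^{n(l-1)}$ is an equivariant operation, and so
\begin{equation}\label{eq:Pj}
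e^n=0\quad\text{in }H^{2n}(\OG,C^\infty(P_j)),\qquad j=1,\ldots,n.
\end{equation}

\emph{Step 4: descent.} As in Connes~\cite{Co}, we use the bundle of metrics $Q=P/O(n)$. For $f\in C^\infty(P)$ let $\brak f\in C^\infty(Q)$ be its average over $O(n)$. The function $v=\sum\brak{w_j^2}$ is positive. Choose a smooth function $\psi\geq0$ on $\R$ which vanishes near $0$ and is positive on $[1/n,\infty)$. Put $\rho_j=\psi(w_j^2/v)$. These functions are invariant, $\rho_j$ is supported in $P_j$, and $\sum\brak{\rho_j}>0$. The map
\[
\bigoplus_jC^\infty(P_j)\longrightarrow C^\infty(Q),\qquad(f_j)\longmapsto\frac{\sum\brak{\rho_jf_j}}{\sum\brak{\rho_j}},
\]
is equivariant and sends $(1,\ldots,1)$ to $1$. Hence~\eqref{eq:Pj} implies that $e^n=0$ in $H^{2n}(\OG,C^\infty(Q))$. Lemmas~\ref{lem:bott} and~\ref{lem:height}(3) now give
\[
\hgt(\Sigma)=\hgt(Q)\leq n(\dim Q+1)\leq\tfrac12n^2(n+3)\leq2n^3.\qedhere
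\]
\end{proof}

\subsection{The height of the fixed-point set}
We recall some facts on subanalytic subsets of a compact real-analytic manifold~\cite{BM,vdD}. They have finitely many connected components, and they are stable under first-order definitions. If $Z$ is subanalytic of dimension $d$, then the set $Z^{\mathrm{reg}}$ of points near which $Z$ is a $d$-dimensional analytic submanifold is subanalytic, and $\dim(Z\setminus Z^{\mathrm{reg}})<d$.

\begin{theorem}\label{thm:an-euler}
Let $\phi\in\Gamma$ act on $M$ with infinite order. Assume that $M$ and the action are real-analytic, or that $\phi$ preserves an affine connection. Then the $2n^4$-th power of $e_\phi$ is zero in $H^\bt_{\OG_\phi}(M^\phi,\Q)$.
\end{theorem}
\begin{proof}
We may assume that $\phi$ is central. Consider first the analytic case. As $M$ is connected, $\dim M^\phi<n$. It is thus enough to prove that $\hgt(Z)\leq2n^3(d+1)$ for every closed invariant subanalytic set $Z\subset M^\phi$ of dimension $d$. We argue by induction on $d$, starting with the empty set.

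By Lemma~\ref{lem:height}(2), we may assume that $\Gamma$ preserves each component $\Sigma_0$ of $Z^{\mathrm{reg}}$. We define an invariant open subset $\Sigma\subset\Sigma_0$ as follows.
\begin{itemize}
\item If $\chi$ is not constant on $\Sigma_0$, let $\Sigma$ be the set where $d\chi\neq0$.
\item If $\chi$ is constant and some eigenvalue of $L$ is not a root of unity, let $\Sigma=\Sigma_0$.
\item Otherwise some power $L^m$ is unipotent on $\Sigma_0$. If $L^m$ is not identically $1$, let $\Sigma$ be the set where both $L^m-1$ and $(L^m-1)^2$ have maximal rank.
\item If $L^m=1$ on $\Sigma_0$, let $l\geq2$ be the least integer such that the $l$-jet of $\phi^m$ differs from that of the identity somewhere on $\Sigma_0$. It exists because $\phi^m$ is analytic and is not the identity. Let $\Sigma$ be the set where these $l$-jets differ.
\end{itemize}
In each case $\Sigma_0\setminus\Sigma$ is a proper analytic subset of the connected manifold $\Sigma_0$, and it is subanalytic in $M$. So it has dimension less than $d$. Proposition~\ref{prop:strata}, applied to $\phi$ or $\phi^m$, gives $\hgt(\Sigma)\leq2n^3$. The disjoint union of the finitely many sets $\Sigma$ is open in $Z$ and also has height at most $2n^3$. Its complement is closed, invariant, subanalytic and of smaller dimension. We conclude by Lemma~\ref{lem:height}(1).

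Suppose now that $\phi$ preserves an affine connection. The exponential map linearizes $\phi$ at each fixed point. Hence $M^\phi$ is a finite disjoint union of closed connected submanifolds. Along each of them $L$ is parallel, so its Jordan type is constant. An affine map of a connected manifold is determined by its $1$-jet at a point, so $L$ has infinite order. After passing to a finite index subgroup and a power of $\phi$, each component falls under case (b) or (c).
\end{proof}

\begin{theorem}\label{thm:an-HP}
Let $\Gamma$ act analytically on a compact connected real-analytic manifold $M$ of dimension $n$, and let $\cA=C^\infty(M)$. Set $a=2n^4$.
\begin{enumerate}
\item If $\phi$ acts with infinite order, then $S^{a(m+1)}:\HC_{m+2a(m+1)}(\cA_\Gamma)_{[\phi]}\to\HC_m(\cA_\Gamma)_{[\phi]}$ is zero for all $m\geq0$, and $\HP_\bt(\cA_\Gamma)_{[\phi]}=0$.
\item The projection $C(\cA_\Gamma)\to C(\cA_\Gamma)_\fin$ induces an isomorphism on periodic cyclic homology.
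\item If the action is faithful, then~\eqref{eq:main} holds with $Y=M$.
\end{enumerate}
The same conclusions hold for $C^\infty$ actions in which each element preserves some affine connection.
\end{theorem}
\begin{proof}
Let $I\subset\cA$ be the ideal generated by the functions $f-\phi^{-1}f$, and put $R=\cA/I$. The group $\OG_\phi$ acts on $R$. The algebra $\cA$ acts on the complex $(C^\phi(\cA),b)$ by multiplication on the first tensor factor. For $f\in\cA$, the continuous operator
\[
h(a^0\otimes\cdots\otimes a^q)=\sum_{i=0}^q(-1)^ia^0\otimes\cdots\otimes a^i\otimes f\otimes a^{i+1}\otimes\cdots\otimes a^q
\]
is such that $bh+hb$ is multiplication by $f-\phi^{-1}f$. Therefore each $H_q(C^\phi(\cA),b)$ is an equivariant $R$-module.

Let $\mathscr I\subset C^\infty_M$ be the sheaf of ideals generated by $I$. The quotient $C^\infty_M/\mathscr I$ is a fine sheaf supported on $M^\phi$. By a finite partition of unity, its algebra of global sections is $R$. Theorem~\ref{thm:an-euler} thus implies that $e_\phi^a=0$ in
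\[
H^{2a}_{\OG_\phi}(M^\phi,C^\infty_M/\mathscr I)=H^{2a}(\OG_\phi,R).
\]
Part (1) follows from Corollary~\ref{cor:criterion}(2) and~\eqref{eq:milnor}. Since $a$ does not depend on $\phi$, the same argument applies to the sum of all these components, which gives (2). Part (3) follows from Corollary~\ref{cor:elliptic}.
\end{proof}

\begin{remark}
For faithful actions, part (2) of Theorems~\ref{thm:var-HP} and~\ref{thm:an-HP}, together with Proposition~\ref{prop:Po}(3), gives explicit quasi-isomorphisms for the full periodic complex of $\cA_\Gamma$. It also shows that the Chern character of an idempotent matrix over $\cA_\Gamma$ has no infinite order component.
\end{remark}

\section{Group Actions on Smooth Manifolds}\label{sec:smooth}
We now show that Theorem~\ref{thm:an-HP} does not extend to all $C^\infty$ actions. Throughout this section $n\geq4$, and homology has rational coefficients.

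Given a space $X$ and $e\in H^2(X,\Z)$, a \emph{periodic class} is a sequence $z_q\in H_{2q}(X)$, $q\geq0$, such that $e\frown z_{q+1}=z_q$ and $z_0\neq0$. Periodic classes can be restricted to a suitable path component. On connected spaces they can be pushed forward along maps compatible with $e$, and lifted through homology isomorphisms.

Let $H=\Diff^+(S^1)$, and let $\widetilde H$ be the group of lifts of its elements to $\R$. A superscript $\delta$ indicates the discrete topology. The class $e$ will always be the Euler class of an oriented circle bundle. On $BH^\delta$ it is, up to sign, the Euler class of the extension $\Z\to\widetilde H\to H$.

\subsection{The Mather-Thurston theorem}
Let $G$ be the group of compactly supported diffeomorphisms of a manifold $W$, or let $G=H$ and $W=S^1$. Let $\cH(G)$ be the classifying space for $W$-bundles with structure group $G$ that are equipped with
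\begin{itemize}
\item a Haefliger structure of codimension $\dim W$ on the total space, and
\item an isomorphism of its normal bundle with the vertical tangent bundle.
\end{itemize}
Near fiberwise infinity these data are required to be those of the horizontal foliation. A flat bundle carries such data tautologically.

The Mather-Thurston theorem says that the resulting map $BG^\delta\to\cH(G)$ is a homology isomorphism (\cite{Th,Ma}; see~\cite{Na} for this formulation). We also use that the classifying space $B\overline\Gamma_1$ of framed Haefliger structures of codimension one is $2$-connected~\cite{Th}. The space $\cH(H)$ fibers over $BH\simeq\C P^\infty$, with fiber the free loop space of $B\overline\Gamma_1$. Hence $\cH(H)$ is simply connected.

Any map from a space to $\R^r$ defines a Haefliger structure with trivialized normal bundle. The vertical tangent bundle of an oriented circle bundle is trivial, so a constant map to $\R$ gives a section of $\cH(H)\to BH$. It follows that $BH^\delta$ carries a periodic class. This is Morita's observation~\cite{Mo} that the powers of the Euler class are nonzero on $BH^\delta$.

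\subsection{Families of knots}
For an open set $U\subset S^1$, let $\cK(U)$ be the space of smooth embeddings $f:U\to\R^n$ together with a homotopy from $f'/|f'|:U\to S^{n-1}$ to the constant map $(1,0,\ldots,0)$. This presheaf is $H$-equivariant. By the Smale-Hirsch theorem it is equivalent to the homotopy fiber of the map from embeddings to immersions.

Let $\cU_p$ be the poset of unions of at most $p$ disjoint open arcs, and let $C_\bt$ denote normalized rational chains. Since $n>3$, Weiss' convergence theorem (\cite{We}; see also~\cite{AT}) says that the connectivity of
\begin{equation}\label{eq:weiss}
C_\bt(\cK(S^1))\longrightarrow\op*{holim}_{U\in\cU_p}C_\bt(\cK(U))
\end{equation}
tends to infinity with $p$. The next argument is modeled on Goodwillie's computation of the periodic homology of free loop spaces~\cite{Go}.

\begin{lemma}\label{lem:poset}
Let $\cU_p^+=\cU_p\setminus\{\emptyset\}$. For the action of $H^\delta$, the nerve $|\cU^+_p|$ has height at most $p$.
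\end{lemma}
\begin{proof}
For a simplex $s=(U_0\subset\cdots\subset U_l)$, let $A(s)$ be the set of components of $U_l$ that meet $U_0$. Then $1\leq|A(s)|\leq p$. If $s$ is a face of $s'$, each element of $A(s')$ contains an element of $A(s)$. Hence $|A(s')|\leq|A(s)|$, and in case of equality, inclusion defines a bijection $A(s)\to A(s')$.

Thus the simplices with $|A(s)|\geq r$ form an invariant subcomplex. Over the union $Z_r$ of the open simplices with $|A(s)|=r$, the sets $A(s)$ form an equivariant $r$-sheeted covering $Z_r'$. A point of $Z'_r$ determines an arc. The lifts of this arc to $\R$ form a $\widetilde H$-equivariant $\Z$-torsor over $Z_r'$, on which the unit translation acts by adding $1$. Lemmas~\ref{lem:torsor} and~\ref{lem:height}(3) give $\hgt(Z_r)\leq1$. The result follows from Lemma~\ref{lem:height}(1).
\end{proof}

\begin{proposition}\label{prop:knots}
The homotopy quotient $EH\times_H\cK(S^1)$ carries a periodic class.
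\end{proposition}
\begin{proof}
Let $\widetilde C(U)$ be the kernel of the augmentation $C_\bt(\cK(U))\to\Q$, and let $\widetilde T_p$ be its homotopy limit over $\cU_p$. As $\cU_p$ has a least element, the homotopy limit of the constant presheaf $\Q$ is $\Q$. So by~\eqref{eq:weiss}, the connectivity of the equivariant map $\widetilde C(S^1)\to\widetilde T_p$ tends to infinity with $p$.

By Lemma~\ref{lem:poset}, $e^p$ is zero in the group $\op{Ext}^{2p}(\Q,\Q)$ of the category of $H^\delta$-equivariant presheaves on $\cU_p^+$. Hence it acts by zero on every complex of such presheaves. Since $\widetilde C(\emptyset)=0$, the presheaf $\widetilde C$ on $\cU_p$ is the extension by zero of its restriction to $\cU_p^+$. Extension by zero is exact and commutes with the action of $e$, and the homotopy limit also commutes with that action. Therefore $e^p$ acts by zero on $\widetilde T_p$ in the derived category of $\Q H^\delta$-modules.

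Fix $m$. For large $p$, the map $H_m(H^\delta,\widetilde C(S^1))\to H_m(H^\delta,\widetilde T_p)$ is injective. It follows that
\[
e^p\frown-:H_{m+2p}(H^\delta,\widetilde C(S^1))\longrightarrow H_m(H^\delta,\widetilde C(S^1))
\]
is zero. By the long exact sequence in homology, the map $EH^\delta\times_{H^\delta}\cK(S^1)\to BH^\delta$ induces a pro-isomorphism of the towers $(H_{2q},e\frown-)$. It thus induces an isomorphism of their limits. Lift the periodic class of $BH^\delta$, restrict it to a component, and push it forward to $EH\times_H\cK(S^1)$.
\end{proof}

\subsection{The counterexample}
Let $\cT\simeq S^1\times D^{n-1}$ be a closed tube in $\R^n$, with coordinates $(s,y)$. Let $G$ be the group of compactly supported diffeomorphisms of $\R^n$ which, near $\cT$, have the form $(s,y)\mapsto(f(s),y)$ with $f\in H$. By isotopy extension we have an exact sequence
\[
1\longrightarrow G_0\longrightarrow G\longrightarrow H\longrightarrow1,\qquad G_0=\Diff_c(\R^n\setminus\cT).
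\]
We pull $e$ back from $H$ to $G$.

\begin{proposition}\label{prop:flat}
For a suitable tube $\cT$, the space $BG^\delta$ carries a periodic class.
\end{proposition}
\begin{proof}
Define $\cH(G)$ as before for $W=\R^n$, with one more requirement. Near the tubes, the data must be the product of codimension one data on the core circle bundle with the foliation defined by $y$. Restriction to the core gives a map $\cH(G)\to\cH(H)$. Concordances of Haefliger structures extend, so its homotopy fiber classifies the bundles and data that are trivial near the tube. That is, the fiber is $\cH(G_0)$. The tautological maps form a map of fibration sequences,
\[
\begin{array}{ccccc}
BG_0^\delta&\longrightarrow&BG^\delta&\longrightarrow&BH^\delta\\
\downarrow&&\downarrow&&\downarrow\\
\cH(G_0)&\longrightarrow&\cH(G)&\longrightarrow&\cH(H).
\end{array}
\]
The outer vertical maps are homology isomorphisms. The local system formed by the homology of the upper fibers is then pulled back from $\cH(H)$, which is simply connected, so it is trivial. Comparing Serre spectral sequences shows that the middle map is a homology isomorphism. It remains to find a periodic class on $\cH(G)$.

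By Proposition~\ref{prop:knots}, there is a connected CW complex $X$ with an oriented circle bundle $N\to X$ such that $(X,e)$ carries a periodic class. Moreover $N$ is embedded fiberwise in $X\times\R^n$, and its unit tangent field comes with a homotopy to a constant. Lift this homotopy to frames, starting from the constant frame. This trivializes the normal bundle of $N$. We obtain a fiberwise tubular neighborhood $N\times D^{n-1}\subset X\times\R^n$ whose product framing is homotopic to the constant framing. Let $\cT$ be the tube over a base point. By isotopy extension, $X\times\R^n$ with these tubes is a bundle with structure group $G$.

By homotopy extension, its vertical tangent bundle has a framing which is the product framing near the tubes and the constant framing near infinity. Choose a fiberwise smooth map $X\times\R^n\to\R^n$ which equals $(0,y)$ near the tubes and equals the projection near infinity. It defines a Haefliger structure with trivialized normal bundle. The framing identifies that bundle with the vertical tangent bundle. These data have the required form near the tubes and near infinity. They give a map $X\to\cH(G)$ compatible with $e$, along which we push the periodic class forward.
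\end{proof}

\begin{theorem}\label{thm:smooth}
Let $M$ be a compact manifold of dimension $n\geq4$. There are a countable group $\Gamma$, acting faithfully on $M$ by $C^\infty$ diffeomorphisms supported in a ball, and a central element $\phi\in\Gamma$ of infinite order, with the following property. For $\cA=C^\infty(M)$, as well as for $\cA=\C$, the map
\[
\HP_0(\cA_\Gamma)_{[\phi]}\longrightarrow\HC_0(\cA_\Gamma)_{[\phi]}
\]
is nonzero. In particular, $\HP_0(\cA_\Gamma)_{[\phi]}\neq0$.
\end{theorem}
\begin{proof}
The periodic class of Proposition~\ref{prop:flat} is given by countably many cycles, and the relations $e\frown z_{q+1}=z_q$ by countably many chains. So it is carried by a countable subgroup $\OG\subset G$. Let $\Gamma=\OG\times_H\widetilde H$, and let $\phi=(1,s\mapsto s+1)$. Then $\phi$ is central, $\Gamma/\brak\phi=\OG$, and $e_\phi=\pm e$.

Choose a flow $R_t$ with compact support in the interior of $D^{n-1}$ such that $R_1$ has infinite order. Let $(g,\tilde f)\in\Gamma$ act on $\R^n$ by $g$ outside $\cT$, and on $\cT$ by
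\[
(s,y)\longmapsto\bigl(f(s),\,R_{\tilde f(s)-s}(y)\bigr).
\]
The function $\tilde f(s)-s$ is $1$-periodic and is a cocycle in $\tilde f$. The flow is trivial near $\partial D^{n-1}$. So this defines a smooth action by compactly supported diffeomorphisms. An element acting trivially has $g=1$, hence is a power of $\phi$. Since $\phi$ acts on $\cT$ by $(s,y)\mapsto(s,R_1y)$, the action is faithful. We transfer it to a ball in $M$.

By Proposition~\ref{prop:Po}, $\HC_\bt(\C\Gamma)_{[\phi]}=H_\bt(\OG,\C)$, with $S=e_\phi\frown-$. By~\eqref{eq:milnor}, the periodic class gives an element of $\HP_0(\C\Gamma)_{[\phi]}$ whose image in $\HC_0(\C\Gamma)_{[\phi]}$ is nonzero. Finally, evaluation at a point outside the ball is an equivariant retraction of $C^\infty(M)$ onto $\C$. It makes $C(\C\Gamma)_{[\phi]}$ a direct summand of $C(C^\infty(M)_\Gamma)_{[\phi]}$.
\end{proof}

\end{document}
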